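\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\hol}{hol}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{The Sharp Convex Combination Theorem For Hyperbolic Manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the optimal thickening constant in the convex combination theorem of Baker and Cooper is $\log(2+\sqrt3)=1.3169\ldots$ in every dimension $n\ge2$. More generally, two convex hyperbolic manifolds can be combined if they can be thickened by amounts $r_1,r_2$ with $\sech r_1+\sech r_2\le1$, and there are counterexamples for every other pair. The theorem is proved for any number of pieces, with multiple intersections allowed. The same constant is obtained for the version used with cusps. We also find the optimal bound on the distance from the convex hull to the glued manifold. An application is a sharp criterion for two groups of isometries of a CAT$(-1)$ space to generate an amalgamated free product.
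\end{abstract}

\section{Introduction}

The combination theorems of Klein and Maskit \cite{Mas} build Kleinian groups by gluing hyperbolic manifolds along their boundaries. Baker and Cooper \cite[Theorem 2.9]{BC1} showed that one may also glue two convex hyperbolic manifolds that overlap. If the gluing extends to their $\kappa$-thickenings, then the result embeds in a complete hyperbolic manifold with the same fundamental group. The least such $\kappa$ is the {\em thickening constant}, and they proved that it is at most $6$.

We prove that the thickening constant equals
$$\kappa_0=\log(2+\sqrt3),\qquad\text{so that}\qquad\cosh\kappa_0=2.$$
Their theorem, including its conclusion about geometric finiteness, is true for $\kappa=\kappa_0$. For each smaller $\kappa$ it is false in every dimension $n\ge2$.

This is a special case of the {\em sharp convex combination theorem}. There the manifold $M$ is a union of any finite number of convex pieces $M_i$, and each piece is thickened by its own amount $r_i$. The numerical condition is
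$$\sech r_i+\sech r_j\le1\qquad\text{whenever } M_i \text{ meets } M_j,\ i\ne j.$$
For two pieces this describes exactly the pairs $(r_1,r_2)$ for which the theorem holds. In particular one piece may be thickened by an arbitrarily small amount, provided the other is thickened enough. The requirement in \cite{BC1} that every component of the intersection of the two thickenings meets $M_1\cap M_2$ turns out to be unnecessary. A condition of that kind is needed only where three thickenings meet.

We also determine how far $M$ is from being convex. If all the pieces are thickened by $\kappa>\kappa_0$ and no three of them meet, then the convex hull of $M$ lies within distance
$$D(\kappa)=\arcsinh\frac{\cosh\kappa}{\sqrt{\cosh^2\kappa-4}}$$
of $M$. This is optimal for every $\kappa>\kappa_0$.

The idea is to reduce everything to ideal polygons in the plane. If the developing map of $M$ is not injective, then there is a closed geodesic polygon whose sides lie in successive pieces. Reshetnyak's majorization theorem implies that this polygon is the image of an {\em ideal} polygon in $\HH^2$ under a $1$-Lipschitz map taking sides to sides. In an ideal polygon the distance between sides $j-1$ and $j+1$ is given by a cross-ratio, and these cross-ratios form a chain sequence in the sense of Wall \cite{Wa}. The classical threshold $1/4$ for constant chain sequences appears here as $\sech^2\kappa_0$.

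The paper is organized as follows. In section 2 we state the sharp convex combination theorem (\ref{main}), show that its constants are optimal, and construct the convex thickening using a theorem about chains of geodesics. That theorem is proved in section 3. In section 4 we bound the convex hull (\ref{hull}) and deduce geometric finiteness. In section 5 we treat pieces that can only be thickened away from the other pieces, as happens in a cusp (\ref{relative}). Section 6 contains the application to amalgams.

The closest earlier results are the following. Baker and Cooper \cite[Theorem 1.3]{BC2} showed, in dimension $3$ and with constant $8$, that the convex hull lies within distance $8$ of $M$. Cooper and Futer \cite[Theorem 2.5]{CF} extended this, again with constant $8$, to one central piece with several disjoint pieces attached. They also showed that far from the attached pieces the hull is very close to the central one, a kind of estimate we do not consider. Danciger, Gu\'eritaud and Kassel \cite{DGK} proved a combination theorem for trees of convex sets in projective space. Like ours it rests on a condition on three consecutive sets, but their condition, occultation, is not metric. We have taken the viewpoint of a tree of convex sets from \cite{BC1} and \cite{DGK}. Combination theorems in the setting of convergence groups and relatively hyperbolic groups are given in \cite{MM,MS,TW}.

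\section{The Sharp Convex Combination Theorem.}

We use the terminology of \cite[section 2]{BC1}. A {\em hyperbolic $n$-manifold} $M$ is a connected $n$-manifold, possibly with boundary, that is locally isometric to a subset of $\HH^n$. It has a locally injective developing map $\dev:\tilde M\to\HH^n$ and a holonomy homomorphism $\hol$. It is {\em convex} if $\dev$ is injective with convex image. In that case $\hol$ is injective with discrete torsion-free image, and every local isometry from $M$ to a hyperbolic $n$-manifold is $\pi_1$-injective.

A {\em thickening} of $M$ is a hyperbolic $n$-manifold containing $M$ such that the inclusion is an isomorphism on $\pi_1$. Write $N_r(\cdot)$ for the closed $r$-neighborhood. If $M$ is convex, put $T_r(M)=N_r(\dev\tilde M)/\pi_1M$ and $T_\infty(M)=\HH^n/\pi_1M$. A manifold with a convex thickening is {\em geometrically finite} if a uniform neighborhood of its convex core has finite volume; see \cite{Bow}.

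\head{Definition.} A {\em piece} of $M$ is a closed subset which is a convex, metrically complete $n$-submanifold. (Completeness is also assumed in the proof in \cite{BC1}.)

\medskip
Since developing maps are locally injective, two continuous sections of $\dev$ over a connected set that agree at one point are equal. We shall use this repeatedly.

\begin{theorem}[sharp convex combination theorem]\label{main}
Suppose that:
\begin{enumerate}
\item[(1)] $M=M_1\cup\dots\cup M_k$ is a hyperbolic $n$-manifold which is a union of pieces, and $M$ is contained in a hyperbolic $n$-manifold $Y$.
\item[(2)] For each $i$ there is $r_i>0$ such that the inclusion $M_i\subset Y$ extends to a locally isometric embedding of $T_{r_i}(M_i)$, with image $Y_i$.
\item[(3)] If $i\ne j$ and $M_i\cap M_j\neq\emptyset$ then $\sech r_i+\sech r_j\le1$.
\item[(4)] If $i,j,l$ are distinct, every path component of $Y_i\cap Y_j\cap Y_l$ contains a point of $M_i\cap M_j\cap M_l$.
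\end{enumerate}
Then $M$ has a convex thickening $N=\HH^n/\hol(\pi_1M)$. If $Y$ has finite volume then $M$ is geometrically finite.
\end{theorem}

Condition (3) holds if every $r_i\ge\kappa_0$. Condition (4) is vacuous for two pieces. It cannot be omitted in general, as thin neighborhoods of the three sides of a triangle in $Y=\HH^n$ show.

In \cite[Theorem 2.9]{BC1} there are two pieces. Among the hypotheses, a convex thickening of $M_i$ in $Y$ contains the $\kappa$-ball about each point of $M_i$ outside the interior of $M_1\cap M_2$. This includes every point of $\partial M_i$, so (2) holds with $r_i=\kappa$. Hence that theorem is true with $\kappa=\kappa_0$. The weaker form of this hypothesis, used in applications to cusps, is the subject of section 5.

\head{Example.} Suppose $s_j=[x_j,x_{j+1}]$, for $j\in\mathbb Z$, are segments in $\HH^2\subset\HH^n$ and $\gamma$ is an isometry with $\gamma x_j=x_{j+2}$. Suppose also that
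\begin{equation}\label{necklace}
d(s_0,s_2)>2r_1,\qquad d(s_{-1},s_1)>2r_2.
\end{equation}
For small $\eta>0$ put $M_1=N_\eta(s_0)$, $M_2=N_\eta(s_1)$ and $Y_i=N_{r_i}(M_i)$. Glue $Y_1$ to $Y_2$ by the identity on $Y_1\cap Y_2$, and by $\gamma$ from $Y_1\cap\gamma^{-1}Y_2$ to $\gamma Y_1\cap Y_2$. By (\ref{necklace}) the two gluing regions are disjoint in each $Y_i$. The result is a compact hyperbolic manifold $Y$, locally modelled on a union of two convex bodies with overlapping interiors. It contains $M=M_1\cup M_2$, and (1), (2), (4) hold. Both components of $Y_1\cap Y_2$ meet $M_1\cap M_2$, so when $r_1=r_2=\kappa$ all the hypotheses in \cite[Theorem 2.9]{BC1} and \cite[Theorem 1.3]{BC2} hold with constant $\kappa$. The manifold $M$ is homotopy equivalent to a circle, its holonomy is generated by $\gamma$, and $\dev\tilde M=\bigcup_jN_\eta(s_j)$. We call $M$ a {\em necklace}.

\begin{proposition}[the constants are optimal]\label{sharp}
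If $n\ge2$ and $\sech r_1+\sech r_2>1$, there is a necklace with radii $r_1,r_2$ that has no convex thickening.
\end{proposition}

\begin{proof}
Choose $g\in(0,1)$ with $g<\sech r_1$ and $1-g<\sech r_2$. In the disc model take an ideal $2q$-gon whose sides subtend the angles $2g\pi/q$ and $2(1-g)\pi/q$ alternately at the center. By formula (\ref{disc}) below, the distances $d$ between sides $j-1$ and $j+1$ are given alternately by
$$\sech\frac d2=\frac{\sin(g\pi/q)}{\sin(\pi/q)}\qquad\text{and}\qquad\sech\frac d2=\frac{\sin((1-g)\pi/q)}{\sin(\pi/q)}.$$
These tend to $g$ and $1-g$ as $q\to\infty$, so (\ref{necklace}) holds for the ideal sides when $q$ is large. It still holds after the vertices are moved radially onto a sufficiently large circle. Here $\gamma$ is a rotation of order $q$. So the holonomy of the necklace is not injective, and there is no convex thickening.
\end{proof}

The proof of (\ref{main}) depends on a statement about broken geodesics. Throughout, CAT$(-1)$ spaces are complete.

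\head{Definition.} A {\em chain} in a CAT$(-1)$ space $X$ is a sequence of geodesic segments $s_j=[x_j,x_{j+1}]$, $0\le j\le m$, with {\em radii} $\rho_j>0$ such that $\sech\rho_{j-1}+\sech\rho_j\le1$. For $0<j<m$ the chain is {\em separated at $j$} if one of the following holds.
\begin{enumerate}
\item[(S)] No point of $X$ has distance less than $\rho_l$ from $s_l$ for all three indices $l=j-1,j,j+1$.
\item[(S$'$)] The three radii have a common value $\kappa$, and $d(p,p')\ge2\kappa$ whenever $p\in s_{j-1}$ and $p'\in s_{j+1}$ both have distance less than $\kappa$ from $s_j$.
\end{enumerate}
It is {\em separated} if it is separated at every such $j$. The alternative (S$'$) is needed only in section 5.

\begin{theorem}[separated chains do not close up]\label{chain}
For each finite set $R$ of positive numbers there is $\epsilon>0$ with the following property. Every separated chain in a CAT$(-1)$ space, with radii in $R$ and $m\ge2$, satisfies $d(x_0,x_{m+1})\ge\epsilon$.
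\end{theorem}

This is proved in section 3. It will be applied through the next corollary.

\head{Definition.} A {\em separated family} in $X$ consists of a connected graph $G$ and, for each vertex $v$, a non-empty closed convex set $C_v\subset X$ and a radius $r_v$, taken from a finite set of positive numbers. We require two things.
\begin{itemize}
\item If $u,v$ are adjacent then $C_u\cap C_v\ne\emptyset$ and $\sech r_u+\sech r_v\le1$.
\item If $u,w$ are distinct non-adjacent neighbors of $v$, then no point has distance less than $r_u,r_v,r_w$ from $C_u,C_v,C_w$ respectively.
\end{itemize}

\begin{corollary}[separated families]\label{family}
For a separated family there is $\epsilon>0$ such that $d(C_u,C_w)\ge\epsilon$ whenever $u,w$ are distinct and not adjacent. Moreover $G$ is chordal: it has no induced cycle of length at least $4$.
\end{corollary}

\begin{proof}
Take a shortest path $u=v_0,\dots,v_m=w$ in $G$. Any points $x_0\in C_u$, $x_j\in C_{v_{j-1}}\cap C_{v_j}$ and $x_{m+1}\in C_w$ are the vertices of a separated chain, so (\ref{chain}) applies. An induced cycle of length at least $4$ would give in the same way a separated chain with $x_0=x_{m+1}$.
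\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
In outline, the lifts of the pieces develop to a separated family. The first part of (\ref{family}) then shows that $\dev$ is an embedding, and the second part rules out torsion. Geometric finiteness is proved in section 4.

A {\em lift} is a component $L_v$ of the preimage of some $M_i$ in $\tilde M$. It is a universal cover of $M_i$, so $\dev$ maps it isometrically onto a closed convex set $C_v$. Put $r_v=r_i$ and $N_v=N_{r_v}(C_v)$. Let $G$ be the graph whose vertices are the lifts, with an edge joining two lifts that meet. The lifts form a locally finite closed cover of $\tilde M$, so $G$ is connected. Adjacent vertices are lifts of different pieces. If $u,v$ are adjacent, the inverses of $\dev|L_u$ and $\dev|L_v$ agree on the convex set $C_u\cap C_v$. Therefore
\begin{equation}\label{two}
\dev\text{ is injective on }L_u\cup L_v .
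\end{equation}

\head{Claim 1.} If $u,w$ are distinct non-adjacent neighbors of $v$ then $N_u\cap N_v\cap N_w=\emptyset$. In particular the family $\{C_v\}$ is separated.

\head{Proof of claim 1.} Lift the inclusion to $\iota:\tilde M\to\tilde Y$, and choose the developing maps compatibly. By (2), $\iota\circ(\dev|L_v)^{-1}$ extends to a section $\phi_v:N_v\to\tilde Y$. If $L_v$ covers $M_i$, the image $Y_v$ of $\phi_v$ is a path component of the preimage of $Y_i$, and the preimage of $M_i$ in $Y_v$ is $\phi_v(C_v)$. The sections of adjacent vertices agree on the intersection of their domains. So a point of $N_u\cap N_v\cap N_w$ would give a point of $Y_u\cap Y_v\cap Y_w$.

It would follow that $C_u\cap C_v\cap C_w\ne\emptyset$. Indeed, if $u,w$ are lifts of the same piece then $Y_u=Y_w$, so $C_u=C_w$, and this set meets $C_v$. Otherwise the three pieces are distinct. Then (4) provides a path in $Y_i\cap Y_j\cap Y_l$ that ends in $M_i\cap M_j\cap M_l$, and we lift it to $Y_u\cap Y_v\cap Y_w$ and develop its endpoint. By (\ref{two}), the point of $L_v$ over a point of $C_u\cap C_v\cap C_w$ lies in both $L_u$ and $L_w$. This contradicts the choice of $u,w$.

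\head{Claim 2.} The family $\{C_v\}$ is locally finite and $\dev$ is a closed embedding.

\head{Proof of claim 2.} Injectivity follows from (\ref{family}) and (\ref{two}). Distinct lifts of one piece are not adjacent, so their images are at least $\epsilon$ apart. Hence the family is locally finite and $\dev$ is a closed map.

\medskip
The group $\pi_1M$ acts freely and properly discontinuously on $\dev\tilde M$, which has non-empty interior. Thus $\hol$ is injective and its image $\Gamma$ is discrete.

\head{Claim 3.} $\Gamma$ is torsion-free.

\head{Proof of claim 3.} Suppose $g$ has finite order. The orbit of a path from $v$ to $gv$ spans a finite connected $g$-invariant subgraph of $G$. Among the non-empty induced subgraphs with these properties choose $H$ with the fewest vertices. A vertex is {\em simplicial} if its neighbors are pairwise adjacent. Every finite chordal graph has a simplicial vertex \cite{Di}. Delete all the simplicial vertices of $H$. What remains is invariant, and it is connected because a shortest path has no simplicial interior vertex. By minimality nothing remains, so $H$ is a complete graph. Its vertices are therefore lifts of different pieces, and $g$ fixes each of them. The stabilizer of a lift is the torsion-free group $\pi_1M_i$, so $g=1$.

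\medskip
Hence $N=\HH^n/\Gamma$ is a manifold, and it is a thickening of $M=\dev\tilde M/\Gamma$.
\end{proof}

\section{Chains of Geodesics.}

An {\em ideal polygon} is a convex polygon in $\HH^2$ with all its vertices at infinity. Its sides are always listed in cyclic order. We write $(a,b)$ for the geodesic with ideal endpoints $a,b$. In the upper half-plane, if $a<b<c<e$ then the distance $d$ between $(a,b)$ and $(c,e)$ satisfies
\begin{equation}\label{cross}
\sech^2\frac d2=\frac{(b-a)(e-c)}{(c-a)(e-b)}.
\end{equation}
In the disc model, suppose that side $\sigma_j$ of an ideal polygon cuts off an arc of length $2\theta_j$. Then (\ref{cross}) says that $d_j=d(\sigma_{j-1},\sigma_{j+1})$ satisfies
\begin{equation}\label{disc}
\sech^2\frac{d_j}2=\frac{\sin\theta_{j-1}\,\sin\theta_{j+1}}{\sin(\theta_{j-1}+\theta_j)\,\sin(\theta_j+\theta_{j+1})}.
\end{equation}

We use Reshetnyak's majorization theorem \cite{Re}, \cite{AKP}. It states that for every closed rectifiable curve in a CAT$(-1)$ space $X$ there are a compact convex set $K\subset\HH^2$ and a $1$-Lipschitz map $F:K\to X$ that carries $\partial K$ onto the curve preserving arc length. The set $K$ may degenerate to a segment, in which case its boundary runs through it twice.

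\begin{lemma}[ideal majorization]\label{ideal}
Suppose a closed geodesic polygon in a CAT$(-1)$ space $X$ has at least three sides $s_j$, all of positive length. Then there are an ideal polygon with corresponding sides $\sigma_j$ and a $1$-Lipschitz map $f:\HH^2\to X$ such that $f(\sigma_j)\subset s_j$ and $f(\sigma_j)$ contains the interior of $s_j$.
\end{lemma}

\begin{proof}
Take $K$ and $F$ as above. The arc of $\partial K$ corresponding to $s_j$ has endpoints at distance at least its length. So it is a geodesic segment $\bar s_j=[\bar x_j,\bar x_{j+1}]$. Let $\alpha_j\in[0,\pi]$ be the interior angle of $K$ at $\bar x_j$. Let $R_j$ be the ray from $\bar x_j$ that bisects the exterior angle, and $\xi_j$ its ideal endpoint. If $K$ is a segment, the exterior is understood to be on the right of the boundary curve.

The ray $R_j$ makes the angle $\pi-\alpha_j/2\in[\pi/2,\pi]$ with both adjacent sides. Hence the nearest point retraction $P:\HH^2\to K$ maps $R_j$ to $\bar x_j$. Since $P$ is $1$-Lipschitz, rays from different points are neither concurrent nor asymptotic. Thus the $\xi_j$ are distinct and in cyclic order.

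The exterior region $\Omega_j$ bounded by $R_j\cup\bar s_j\cup R_{j+1}$ has both angles at most $\pi$. So it is convex and contains $\sigma_j=(\xi_j,\xi_{j+1})$. For $z\in\Omega_j$ the segment $[z,P(z)]$ meets $\partial\Omega_j$, and $P$ is constant on this segment. Therefore $P(\Omega_j)\subset\bar s_j$. The two ends of $\sigma_j$ are asymptotic to $R_j$ and $R_{j+1}$, so $P(\sigma_j)$ contains the interior of $\bar s_j$. Put $f=F\circ P$.
\end{proof}

\begin{lemma}[three consecutive sides]\label{three}
Let $\sigma_-,\sigma,\sigma_+$ be consecutive sides of an ideal polygon and put $d=d(\sigma_-,\sigma_+)$.
\begin{enumerate}
\item[(a)] Suppose $a,r,b>0$ satisfy $\sinh r\sinh a>1$, $\sinh r\sinh b>1$ and $d<a+b$. Then some point has distance less than $a,r,b$ from $\sigma_-,\sigma,\sigma_+$ respectively.
\item[(b)] Suppose $\sinh\kappa>\coth\kappa$ and $d<2\kappa$. Then there are $p\in\sigma_-$ and $p'\in\sigma_+$, both at distance less than $\kappa$ from $\sigma$, with $d(p,p')<2\kappa$.
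\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses persist when $a,r,b,\kappa$ are decreased slightly, so it is enough to obtain weak inequalities.

If $d=0$, take $\sigma=(-1,1)$ and $\sigma_\pm=(\pm1,\infty)$. The point $ie^r$ has distance $r$ from $\sigma$ and distance $\arcsinh e^{-r}$ from $\sigma_\pm$, which proves (a). The points $\pm1+2i\sinh\kappa$ prove (b).

If $d>0$ the three sides belong to an ideal quadrilateral. Let $A$ be the common perpendicular of $\sigma_\pm$, and $B$ that of $\sigma$ and the fourth side. They bisect each other orthogonally at a point $o$, and their half-lengths $h=d/2$ and $h'$ satisfy $\sinh h\sinh h'=1$. The point of $A$ at distance $t$ from $o$ has distance $\arcsinh(\sinh h'\cosh t)$ from $\sigma$. Likewise the point of $B$ at distance $t$ from $o$ has distance $\arcsinh(\sinh h\cosh t)$ from $\sigma_\pm$. Note that for $0<t\le u$,
\begin{equation}\label{cs}
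\frac{\cosh(u-t)}{\sinh u}=\coth u\cosh t-\sinh t\le\frac1{\sinh t}.
\end{equation}

(a) We may assume $b\le a$. If $h\ge b$, take the point of $A$ at distance $b$ from $\sigma_+$. It has distance $d-b<a$ from $\sigma_-$. By (\ref{cs}) the $\sinh$ of its distance from $\sigma$ is at most $1/\sinh b<\sinh r$. If $h'\ge r$, take the point of $B$ at distance $r$ from $\sigma$. By (\ref{cs}) the $\sinh$ of its distance from $\sigma_\pm$ is at most $1/\sinh r<\sinh b$. If $h<b$ and $h'<r$, take $o$.

(b) Move the endpoints of $A$ a distance $t$ along $\sigma_\pm$ towards the ends of $\sigma$, obtaining $p,p'$. Then
$$\sinh d(p,\sigma)=\sinh d(p',\sigma)=e^{-t}\coth h,\qquad \sinh\tfrac12d(p,p')=\sinh h\cosh t.$$
Choose $e^t=\max(1,\coth h/\sinh\kappa)$. If $t=0$ then $d(p,p')=d$. Otherwise $\sinh h\cosh t\le\cosh h/\sinh\kappa<\coth\kappa<\sinh\kappa$.
\end{proof}

The inequality $\sech a+\sech r\le1$ is equivalent to $(\cosh a-1)(\cosh r-1)\ge1$, which implies $\sinh a\sinh r>1$. Also $\sinh\kappa>\coth\kappa$ when $\kappa\ge\kappa_0$. So (\ref{three}) applies to the radii of any chain. Suppose a chain is separated at $j$, and a $1$-Lipschitz map takes three consecutive sides $\sigma_{j-1},\sigma_j,\sigma_{j+1}$ of an ideal polygon into $s_{j-1},s_j,s_{j+1}$. Then
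\begin{equation}\label{far}
d_j=d(\sigma_{j-1},\sigma_{j+1})\ \ge\ \rho_{j-1}+\rho_{j+1}.
\end{equation}

The next lemma is the comparison principle for chain sequences (see \cite{Wa}) in geometric form.

\begin{lemma}[ideal polygons]\label{wall}
Let $\sigma_0,\dots,\sigma_m$, with $m\ge2$, be all the sides of an ideal polygon. Let $g_1,\dots,g_{m-1}\in(0,1)$ and $g_m\in(0,1]$. Then
$\sech^2(d_j/2)>(1-g_j)g_{j+1}$ for some $j$ with $0<j<m$.
\end{lemma}

\begin{proof}
Use the upper half-plane with the common vertex of $\sigma_m$ and $\sigma_0$ at $\infty$. Let $a_j$ be the Euclidean diameter of $\sigma_j$, so that $a_0=a_m=\infty$. Put $t_j=a_j/(a_{j-1}+a_j)$, so that $t_1=0$ and $t_m=1$. By (\ref{cross}), $\sech^2(d_j/2)=(1-t_j)t_{j+1}$. If the lemma fails, then $t_j<g_j$ implies $t_{j+1}<g_{j+1}$. Since $t_1<g_1$ we obtain $t_m<g_m\le1$, a contradiction.
\end{proof}

\begin{lemma}[weights]\label{weights}
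Suppose $\sech\rho_{j-1}+\sech\rho_j\le\lambda$ for all $j$, and put
$$g_j=\frac{\lambda+\sech\rho_j-\sech\rho_{j-1}}{2\lambda}\in(0,1).$$
Then $\sech^2\frac12(\rho_{j-1}+\rho_{j+1})\le\lambda^2(1-g_j)g_{j+1}$.
\end{lemma}

\begin{proof}
Let $x\ge y$ be the two numbers $\rho_{j-1},\rho_{j+1}$, and put $\mu=(x+y)/2$ and $\delta=(x-y)/2$. Since $\lambda-\sech\rho_j\ge\sech y$,
$$\lambda^2(1-g_j)g_{j+1}\ \ge\ \frac{\sech y\,(\sech x+\sech y)}2\ =\ \frac{\cosh\mu\cosh\delta}{\cosh x\cosh^2y}.$$
Now $\cosh x\cosh y=\cosh^2\mu+\sinh^2\delta\le\cosh^2\mu\cosh^2\delta$, and $\cosh y\cosh\delta\le\cosh(y+\delta)=\cosh\mu$. Multiplying these gives $\cosh x\cosh^2y\le\cosh^3\mu\cosh\delta$, as required.
\end{proof}

\begin{proof}[Proof of theorem \ref{chain}]
Use the weights of (\ref{weights}) with $\lambda=1$. Only finitely many triples $(\rho_{m-2},\rho_{m-1},\rho_m)$ can occur. Since $g_m<1$, we can choose $0<\epsilon<\min R$ so that for each of them
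\begin{equation}\label{slack}
\sech^2\Big(\frac{\rho_{m-2}+\rho_m}2-\epsilon\Big)\le1-g_{m-1},
\end{equation}
and so that (\ref{three}) still applies when the three radii are decreased by $\epsilon$.

Suppose $d(x_0,x_{m+1})<\epsilon$. Replace $s_m$ by $[x_m,x_0]$, which lies within $\epsilon$ of it. The chain is now closed. It is separated at each $j<m-1$. At $m-1$ it satisfies (S) or (S$'$) with the three radii decreased by $\epsilon$.

Both (S) and (S$'$) forbid a point common to three consecutive segments. So $s_1,\dots,s_{m-1}$ have positive length, and if $m=2$ so do $s_0$ and $s_2$. If $m>2$, deleting an end segment of length zero preserves the properties just listed. Thus we may assume all the segments have positive length.

Apply (\ref{ideal}). By (\ref{far}) and (\ref{weights}), $\sech^2(d_j/2)\le(1-g_j)g_{j+1}$ for $j<m-1$. By (\ref{three}) and (\ref{slack}), $\sech^2(d_{m-1}/2)\le1-g_{m-1}$. This contradicts (\ref{wall}), applied with $g_m$ replaced by $1$.
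\end{proof}

\begin{theorem}[separated chains are nearly straight]\label{thin}
Suppose a separated chain in a CAT$(-1)$ space has $\sech\rho_{j-1}+\sech\rho_j\le\lambda<1$ for all $j$. Then $[x_0,x_{m+1}]\subset N_D(s_0\cup\dots\cup s_m)$, where
$$\sinh D=\sqrt{\frac{1+\lambda}{1-\lambda}}.$$
If every radius equals $\kappa>\kappa_0$, this holds with $D=D(\kappa)$.
\end{theorem}

\begin{proof}
After deleting end segments of length zero, we may assume that $m\ge1$ and that $s_0,\dots,s_m,[x_{m+1},x_0]$ all have positive length. Apply (\ref{ideal}) to this polygon, obtaining sides $\sigma_0,\dots,\sigma_m,\sigma$. Inequality (\ref{far}) holds for $0<j<m$. It suffices to show that each point $O\in\sigma$ is within $D$ of some $\sigma_j$.

Put $O$ at the center of the disc. Then $\sum_j\theta_j=\pi/2$ and $\sinh d(O,\sigma_j)=\cot\theta_j$. Define $\theta<\pi/4$ by $\cos2\theta=\lambda$, so that $\cot\theta=\sinh D$. Suppose that every $\theta_j<\theta$. Then $m\ge2$. Doubling every $\theta_j$ gives an ideal polygon with exactly $m+1$ sides. It multiplies the right side of (\ref{disc}) by
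$$\frac{\cos\theta_{j-1}\cos\theta_{j+1}}{\cos(\theta_{j-1}+\theta_j)\cos(\theta_j+\theta_{j+1})}\le\frac1{\lambda^2}.$$
By (\ref{far}) and (\ref{weights}), the new polygon contradicts (\ref{wall}). This proves the first statement.

For equal radii use the upper half-plane, with $\sigma=(0,\infty)$ and $\sigma_j=(\xi_j,\xi_{j+1})$, where $0=\xi_0<\xi_1<\dots<\xi_{m+1}=\infty$. Put $\ell_j=\log(\xi_{j+1}/\xi_j)$, so that $\ell_0=\ell_m=\infty$. If $m\ge2$, let $\ell=\ell_j$ be the smallest of these, and rescale so that $\xi_j=1$. Then $\xi_{j-1}\le e^{-\ell}$ and $\xi_{j+2}\ge e^{2\ell}$. So $d_j$ is at most the distance between $(e^{-\ell},1)$ and $(e^\ell,e^{2\ell})$, and (\ref{cross}) gives
$$\cosh\kappa\le\cosh(d_j/2)\le2\cosh(\ell/2).$$
Hence $\coth(\ell_j/2)\le\sinh D(\kappa)$ for every $j$, and this is trivially true when $m=1$. Write $O=iy$ and choose $j$ with $\xi_j\le y\le\xi_{j+1}$. Then
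\begin{equation}\label{axis}
\sinh d(iy,\sigma_j)=\frac{y^2+\xi_j\xi_{j+1}}{y(\xi_{j+1}-\xi_j)}\le\frac{\xi_j+\xi_{j+1}}{\xi_{j+1}-\xi_j}=\coth\frac{\ell_j}2,
\end{equation}
where for $j=m$ the fractions are read as limits.
\end{proof}

\section{Convex Hulls and Geometric Finiteness.}

Put $\Delta=\arcsinh1=\log(1+\sqrt2)$, and let $CH$ denote the closed convex hull.

\begin{lemma}[no triple points gives a tree]\label{tree}
Suppose a simply connected manifold is a locally finite union of closed path-connected sets $L_v$, no three of which meet. Then their intersection graph is a tree.
\end{lemma}

\begin{proof}
Suppose the edge $uv$ lies on a cycle. Choose a continuous function $L_u\to[0,1]$ which is $0$ on $L_u\cap L_v$ and $1$ where $L_u$ meets any other set. As a map to $\mathbb R/\mathbb Z$ it extends by zero to the whole manifold. It has degree $\pm1$ on a loop that follows the cycle, which is impossible.
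\end{proof}

\begin{theorem}[sharp bound for the convex hull]\label{hull}
In theorem \ref{main} suppose every $r_i$ equals $\kappa>\kappa_0$. Put $Z=\dev\tilde M$ and $D=D(\kappa)$.
\begin{enumerate}
\item[(a)] Every geodesic segment with endpoints in $Z$ lies in $N_D(Z)$.
\item[(b)] $CH(Z)\subset N_{D+\Delta}(Z)$.
\item[(c)] If no three pieces meet then $CH(Z)\subset N_D(Z)$.
\end{enumerate}
In (a) and (c) the number $D(\kappa)$ cannot be decreased, for any $\kappa>\kappa_0$ and $n\ge2$.
\end{theorem}

\begin{proof}
As in (\ref{family}), any two points of $Z$ are joined by a separated chain in $Z$. So (a) follows from (\ref{thin}).

For (b), suppose $O\notin Z$ lies in the convex hull of a finite subset of $Z$. Fix $z\in Z$. The set $Z$ does not lie in an open half-space with $O$ on its boundary, so there is $z'\in Z$ with $\angle_O(z,z')\ge\pi/2$. Then $d(O,[z,z'])\le\Delta$, and we apply (a).

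For (c), suppose $d(O,Z)>D$ and let $E\subset Z$ be finite. We show that $E$ lies in an open half-space with $O$ on its boundary. By (\ref{tree}) the graph $G$ is a tree. Let $p_v$ be the point of $C_v$ nearest to $O$. For each edge $e=uv$ choose $x_e\in C_u\cap C_v$, and for each $z\in E$ choose $v(z)$ with $z\in C_{v(z)}$.

Take a finite subtree of $G$ containing every $v(z)$, subdivide each edge once, and attach a new edge from $v(z)$ to a new vertex $z$. Map the resulting tree $T$ into $Z$ by sending the vertices to the points $p_v,x_e,z$ and the edges to geodesics. Give each edge the length equal to the angle it subtends at $O$, collapsing edges of length zero. Radial projection gives a $1$-Lipschitz map from $T$ to the unit sphere at $O$. If any two points of $E$ are less than $\pi$ apart in $T$, then the midpoint of a longest path between them is less than $\pi/2$ from all of $E$, and we are done.

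Otherwise a path in $T$ between two points of $E$ has length $\Theta\ge\pi$. Its image has successive vertices $x_0,p_0,x_1,p_1,\dots,p_m,x_{m+1}$. Here $x_j,p_j,x_{j+1}\in C_{v_j}$ and $p_j=p_{v_j}$, where $v_0,\dots,v_m$ is a path in $G$ without backtracking. Form a space $X$ from the filled triangles
$$Ox_0p_0,\quad Op_0x_1,\quad Ox_1p_1,\quad\dots,\quad Op_mx_{m+1}$$
by gluing each to the next along their common side. By Reshetnyak's gluing theorem \cite[II.11.1]{BH}, $X$ is CAT$(-1)$. The natural map $X\to\HH^n$ is $1$-Lipschitz.

The broken segment $s_j=[x_j,p_j]\cup[p_j,x_{j+1}]$ is a geodesic of $X$. Indeed, every path in $X$ from $x_j$ to $x_{j+1}$ crosses $[O,p_j]$, and $p_j$ is the point of $[O,p_j]$ nearest to each point of $C_{v_j}$. Since $s_j$ maps into $C_{v_j}$, the $s_j$ form a separated chain in $X$.

Also $O$ lies on the geodesic of $X$ from $x_0$ to $x_{m+1}$. To see this use polar coordinates $(r,\varphi)$ about $O$, with $0\le\varphi\le\Theta$. The map $(r,\varphi)\mapsto(r,\min(\varphi,\pi))$ from $X$ to $\HH^2$ is $1$-Lipschitz, and it sends $x_0$ and $x_{m+1}$ to opposite rays. Now (\ref{thin}), applied in $X$, gives $d(O,Z)\le D$. This contradiction proves (c).

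For optimality choose $\ell>0$ with $2\cosh(\ell/2)>\cosh\kappa$. In the upper half-plane put $x_j=e^{j\ell}(1+i\delta)$ and $\gamma(z)=e^{2\ell}z$. As $\delta\to0$ the line containing $s_j=[x_j,x_{j+1}]$ tends to $\sigma_j=(e^{j\ell},e^{(j+1)\ell})$. By (\ref{cross}), the inequalities (\ref{necklace}) hold with $r_1=r_2=\kappa$ when $\delta$ is small, so we obtain a necklace. The segments $[x_{-j},x_j]$ converge to the imaginary axis. By the equality in (\ref{axis}),
$$\sinh d(i,\sigma_j)=\frac{\cosh((j+\frac12)\ell)}{\sinh(\ell/2)}\ge\coth\frac\ell2 .$$
Letting $\delta,\eta\to0$, and then $2\cosh(\ell/2)\to\cosh\kappa$, gives necklaces in which $d(i,Z)$ is as close as we like to $D(\kappa)$.
\end{proof}

The proofs of (a) and (b) apply to any separated family in $\HH^n$ for which the inequalities $\sech r_u+\sech r_v\le1$ are strict, with the constant $D$ from the first part of (\ref{thin}).

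We need one standard fact about volume. Let $A$ be a subset of a complete hyperbolic manifold without boundary. {\em If the open $r$-neighborhood of $A$ has finite volume for one $r>0$, then it does for all $r$.} To see this, take a maximal $2r$-separated subset of $A$, and apply the Bishop--Gromov inequality to concentric balls about its points.

\begin{proof}[Proof of theorem \ref{main}, concluded]
Suppose $Y$ has finite volume, so that each $T_{r_i}(M_i)$ does.

\head{Claim 4.} For some $\eta>0$ the family $\{C_v\}$ is separated with the radii $r_v+\eta$.

\head{Proof of claim 4.} Otherwise, for $t=1,2,\dots$ there are distinct non-adjacent neighbors $u_t,w_t$ of a vertex $v_t$, and a point $z_t$ within $1/t$ of each of $N_{u_t},N_{v_t},N_{w_t}$. Pass to a subsequence along which the three pieces that these vertices cover are fixed. Project the points of $C_{u_t},C_{v_t},C_{w_t}$ nearest to $z_t$ into those pieces.

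Suppose one of the three projected sequences has a convergent subsequence. After translating by $\Gamma$ we may assume that $z_t$ converges. By claim 2 only finitely many triples then occur, so the limit lies in some $N_u\cap N_v\cap N_w$. This contradicts claim 1.

So all three sequences leave every compact set. Since $T_{r_i}(M_i)$ has finite volume, the points of $M_i$ at which the injectivity radius of $T_\infty(M_i)$ is at least a given positive number form a compact set. Hence the stabilizers of $u_t,v_t,w_t$ each contain a non-trivial element whose displacement at $z_t$ tends to zero. For large $t$ the Margulis lemma shows that these three elements of the discrete torsion-free group $\Gamma$ have a common fixed point $\zeta$ at infinity. Each of $C_{u_t},C_{v_t},C_{w_t}$ is invariant under one of them, so contains a ray to $\zeta$. These rays are asymptotic, which again contradicts claim 1.

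\medskip
With the radii $r_v+\eta$ the inequalities in (3) are strict. So $CH(Z)\subset N_{D'}(Z)$ for some $D'$. The $1$-neighborhood of the convex core of $N$ is therefore covered by the images of the manifolds $T_{D'+1}(M_i)$, and these have finite volume.
\end{proof}

\section{Manifolds with Cusps.}

If a rank-1 cusp of $M_1$ lies in a rank-2 cusp of $M_2$, then $T_r(M_1)$ does not embed in $Y$ for any $r>0$. For this reason, in \cite[section 5]{BC1} and in \cite[Theorem 1.3]{BC2} each piece is thickened only outside the other. The optimal constant for that version is also $\kappa_0$.

\begin{theorem}[relative version]\label{relative}
Let $\kappa\ge\kappa_0$. Suppose that:
\begin{enumerate}
\item[(1)] $Y=Y_1\cup\dots\cup Y_k$ is a hyperbolic $n$-manifold, the $Y_i$ are convex $n$-submanifolds which are closed subsets of $Y$, and no three of them meet.
\item[(2)] $M=M_1\cup\dots\cup M_k\subset Y$ is a hyperbolic $n$-manifold which is a union of pieces, and $Y_i$ is a thickening of $M_i$.
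\item[(3)] For $p\in M$ and $|v|<\kappa$, the point $\exp_p(v)$ is defined in $Y$.
\item[(4)] If $p\in M_i$ lies in no other piece, then these points lie in $Y_i$.
\end{enumerate}
Then $M$ has a convex thickening. If $\kappa>\kappa_0$ then (a) and (b) of (\ref{hull}) hold. If in addition $Y$ has finite volume and $\pi_1M\to\pi_1Y$ is onto, then $M$ is geometrically finite.
\end{theorem}

For $k=2$ and $\kappa=8$ these are the hypotheses (C1)--(C5) of \cite[Theorem 1.3]{BC2}. The remaining hypothesis there says that every component of $Y_1\cap Y_2$ meets $M_1\cap M_2$. It implies that $\pi_1M\to\pi_1Y$ is onto, by claim 1 in the proof of \cite[Theorem 2.9]{BC1}. The necklaces of (\ref{sharp}) show that $\kappa_0$ is optimal here too. Since $D(2)+\Delta<2$, the bound on the convex hull in \cite{BC2} holds with $8$ replaced by $2$ throughout. We do not prove geometric finiteness at $\kappa=\kappa_0$ in this version.

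\begin{proof}
Here is the plan. A shortest path in $\tilde M$ is a broken geodesic. We show that wherever two of its consecutive sides are close together, each lies in a single piece, so that (4) applies. This gives condition (S$'$).

Define $L_v,C_v,G,\iota$ as in section 2. If $L_v$ covers $M_i$, let $Y_v$ be the component of the preimage of $Y_i$ that contains $\iota(L_v)$. By (\ref{tree}), $G$ is a tree. So is the intersection graph of all the components of the preimages of the $Y_i$ in $\tilde Y$.

The map $v\mapsto Y_v$ between these trees is locally injective. Indeed, suppose $u,w$ are neighbors of $v$ with $Y_u=Y_w$. Since $Y_i$ is a thickening of $M_i$ we have $C_u=C_w$. Then $L_u$ meets $L_w$ by (\ref{two}), so $u=w$. It follows that $G$ embeds as a subtree. Therefore
\begin{equation}\label{disjoint}
Y_u\cap Y_w=\emptyset\quad\text{if $u,w$ are at distance at least $2$ in $G$},
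\end{equation}
and $\iota$ is a closed embedding. We regard $\tilde M$ as a subset of $\tilde Y$.

For $p\in\tilde M$ let $B(p)\subset\tilde Y$ be the exponential image of the open $\kappa$-ball. It is the image of a section of $\dev$ over the open $\kappa$-ball about $\dev p$. Let $s$ be a geodesic segment in $\tilde M$. The points of $s$ that develop to within $\kappa$ of a given point form an interval. So the sections for $p\in s$ fit together to give a section $\phi_s$ over the open $\kappa$-neighborhood of $\dev s$. If $s$ and $s'$ meet, then $\phi_s$ and $\phi_{s'}$ agree on their common domain, which is convex.

Call $p$ {\em good for $a$} if $p\in L_a$ and $B(p)\subset Y_a$. This is a closed condition. By (4) it holds if $p$ lies in $L_a$ and in no other lift.

Let $P\ne Q$ be points of $\tilde M$. Choose a path $v_0,\dots,v_l$ in $G$, with $P\in L_{v_0}$ and $Q\in L_{v_l}$, for which $l$ is minimal. Choose $y_j\in L_{v_{j-1}}\cap L_{v_j}$ to minimize the length of the broken geodesic with vertices $P=y_0,y_1,\dots,y_{l+1}=Q$, where $[y_j,y_{j+1}]\subset L_{v_j}$. Its segments have positive length. Call $y_j$ a {\em corner} if the angle there is not $\pi$. The corners divide the path into geodesic {\em sides} $s_0,\dots,s_m$, each of which may pass through several lifts.

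Let $x=y_j$ be a corner, with incoming side $s$ and outgoing side $s'$, and put $a=v_{j-1}$ and $b=v_j$. Then
\begin{equation}\label{corner}
s\cap L_b=\{x\},\qquad s'\cap L_a=\{x\}.
\end{equation}
For if $[y_{j-1},y_j]$ contained another point of $L_b$, moving $y_j$ to that point would shorten the path. The earlier segments miss $L_b$ because $G$ is a tree. The second equation is symmetric.

\head{Claim 1.} If $p\in s$, $q\in s'$ and $d(\dev p,\dev q)<\kappa$, then $p$ is good for $a$ and $q$ is good for $b$.

\head{Proof of claim 1.} Let $p_t,q_t$, for $0\le t\le1$, run at constant speed from $x$ to $p$ and to $q$. Their images stay less than $\kappa$ apart, by convexity of the distance function. Since $\phi_s$ and $\phi_{s'}$ agree, $p_t\in B(q_t)$ and $q_t\in B(p_t)$.

Near a point of $Y_a\cap Y_b$ there is no lift other than $L_a$ and $L_b$. So by (\ref{corner}), the points of $s\setminus\{x\}$ near such a point lie in $L_a$ alone and are good for $a$. Likewise the points of $s'\setminus\{x\}$ near such a point are good for $b$. Taking limits, $x$ is good for both $a$ and $b$.

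The set of $t$ for which $p_t$ is good for $a$ and $q_t$ is good for $b$ is therefore closed and contains $0$. For such $t$, both $p_t$ and $q_t$ lie in $Y_a\cap Y_b$. So the set is also open, and it contains $1$.

\head{Claim 2.} The segments $\dev s_0,\dots,\dev s_m$, with all radii equal to $\kappa$, form a separated chain.

\head{Proof of claim 2.} Let the corners at the start and end of $s_j$ correspond to the edges $ab$ and $cd$ of $G$, in the order of the path. Then $a$ and $d$ are at distance at least $2$. Suppose $p\in s_{j-1}$ and $p'\in s_{j+1}$ violate (S$'$). By claim 1, $B(p)\subset Y_a$ and $B(p')\subset Y_d$. The section $\phi_{s_j}$ lifts $[\dev p,\dev p']$ to a geodesic in $\tilde Y$ from $p$ to $p'$ of length less than $2\kappa$. Its midpoint lies in $Y_a\cap Y_d$, contradicting (\ref{disjoint}).

\medskip
Let $\epsilon$ be given by (\ref{chain}), and suppose $d(\dev P,\dev Q)<\min(\epsilon,\kappa)$. Then $m\le1$. So $Q=\phi_{s_m}(\dev Q)=\phi_{s_0}(\dev Q)$, which lies in $B(P)$. It follows that $\dev$ embeds $\tilde M$. As before, $\hol$ is injective with discrete image. An element of finite order fixes a vertex of the tree $G$, since it cannot exchange lifts of different pieces, and so it is trivial. Thus $M$ has a convex thickening $N$.

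If $\kappa>\kappa_0$, then (a) follows from claim 2 and (\ref{thin}), and (b) follows from (a) as before. If $\pi_1M\to\pi_1Y$ is onto, the developing map descends to a local isometry $Y\to N$. By (3) its image contains the open $\kappa$-neighborhood of $M$. So if $Y$ has finite volume, every uniform neighborhood of $M$ in $N$ has finite volume. By (b), $M$ is geometrically finite.
\end{proof}

\section{Amalgams.}

Corollary \ref{family} requires neither manifolds nor free actions. It therefore applies to groups with torsion and to all rank one symmetric spaces, normalized to have curvature at most $-1$.

\begin{theorem}[sharp amalgam criterion]
Let $G_1,G_2$ be groups of isometries of a CAT$(-1)$ space $X$, and put $H=G_1\cap G_2$. Suppose $G_i$ preserves a closed convex set $C_i$, with $C_1\cap C_2\ne\emptyset$. Suppose also that
$$d(C_1,gC_1)\ge2r_1\ \text{ for } g\in G_2\setminus H,\qquad d(C_2,gC_2)\ge2r_2\ \text{ for } g\in G_1\setminus H,$$
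where $r_1,r_2>0$ and $\sech r_1+\sech r_2\le1$. Then $G_1$ and $G_2$ generate $G_1*_HG_2$, and this group is discrete if $H$ is. For every pair with $\sech r_1+\sech r_2>1$ there is a counterexample in $\HH^2$.
\end{theorem}

\begin{proof}
Assign the set $gC_i$ and the radius $r_i$ to the vertex $gG_i$ of the Bass--Serre tree of $G_1*_HG_2$. This is a separated family. Let $\epsilon$ be given by (\ref{family}), and fix $x\in C_1\cap C_2$. If $g\in G_1*_HG_2$ moves $x$ by less than $\epsilon$, then it moves each of the vertices $G_1,G_2$ a distance at most $1$. Since $g$ preserves the two types of vertex, it fixes both, so $g\in H$. This proves faithfulness and discreteness.

For the counterexample take the compact polygon from the proof of (\ref{sharp}). Let $C_1=s_0$ and $C_2=s_1$, and let $G_i$ be generated by the reflection in the perpendicular bisector of $C_i$. The distance hypotheses are given by (\ref{necklace}) and $H$ is trivial, but the two reflections generate a finite group.
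\end{proof}

\end{document}
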